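\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathbf G}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Rigidity for local measure-preserving holomorphic maps between
reducible bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(D\) be any bounded symmetric domain, and let \(F_1,\ldots,F_m\) be
local holomorphic maps of full rank from \(D\) to bounded symmetric
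domains of the same dimension. We prove that if a positive combination of
the pulled-back invariant measures is the invariant measure of \(D\), then
every \(F_j\) splits along the irreducible factors of \(D\) and is an
isomorphism on each factor other than the disk. Consequently, a
measure-preserving algebraic correspondence on a finite-volume quotient of
\(D\) is modular. This removes the irreducibility hypothesis from the
theorems of Clozel--Ullmo and Mok--Ng.
\end{abstract}

\section{Introduction}

The invariant measure \(d\mu\) of a bounded symmetric domain determines
the Bergman metric through its Ricci form. A single equidimensional
holomorphic map that preserves the measure is therefore an isometry. This
argument is lost when several maps preserve the measure jointly, that is,
when
\[
 d\mu_D=\sum_{j=1}^m\lambda_jF_j^*d\mu_{\Omega_j},\qquad \lambda_j>0.
\]
Clozel and Ullmo \cite{CU03} were led to this equation by the problem of
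characterizing the modular correspondences on a Shimura variety among all
algebraic ones. A correspondence that commutes with a suitable Hecke
correspondence preserves the invariant measure, and its local branches
then satisfy the equation. One wants to know what the equation forces on
each branch.

For an irreducible domain the answer depends on the dimension. On the disk
\(\Delta\), measure and metric are the same thing. Clozel and Ullmo proved
that measure-preserving correspondences on its quotients are modular, while
Mok's \(p\)-th root maps \cite{M12} show that local solutions need not be
automorphisms. When \(D\) is irreducible of dimension at least two and all
targets equal \(D\), Mok and Ng \cite{MN12} proved that the maps are
automorphisms. They used algebraic continuation and Alexander-type theorems
at the boundary. Fang, Huang and Xiao \cite{FHX20} obtained the analogue in
the compact type. Related problems for invariant \((p,p)\)-forms and for
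other domains are studied in \cite{M11,Y17,Y26}.

We know of no treatment of the equation on a reducible domain, although
this is the case that arises for Hilbert modular varieties. Two new
difficulties appear. A volume form does not point out the factors of a
product, so the splitting of the maps has to be proved. Moreover, a disk
factor contributes a Levi-flat part of the boundary, along which no
Alexander-type theorem holds. For maps that preserve the \emph{metric},
splitting was proved by Ng \cite{N10} for polydisks and by Chan, Xiao and
Yuan \cite{CXY17} for products of balls.

\medskip

The following theorem answers the question for all bounded symmetric
domains.

\begin{theorem}\label{thm:main}
Let \(D=D'\times\Delta^s\) be a bounded symmetric domain of dimension
\(n\), where \(s\geq0\) and \(D'\), possibly a point, has no
one-dimensional factor. Let \(U\subset D\) be connected and open, and let
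\(\Omega_1,\ldots,\Omega_m\) be bounded symmetric domains of dimension
\(n\). Suppose that \(F_j:U\to\Omega_j\) are holomorphic maps whose
Jacobians do not vanish identically, and that
\begin{equation}\label{eq:main}
 d\mu_D=\sum_{j=1}^m\lambda_jF_j^*d\mu_{\Omega_j}
\end{equation}
on \(U\) with constants \(\lambda_j>0\). Then there are biholomorphisms
\(\Phi_j:D\to\Omega_j\) and injective algebraic holomorphic maps
\(f_{ji}:\Delta\to\Delta\) such that
\begin{equation}\label{eq:conclusion}
 F_j(z',\zeta_1,\ldots,\zeta_s)
 =\Phi_j\bigl(z',f_{j1}(\zeta_1),\ldots,f_{js}(\zeta_s)\bigr).
\end{equation}
For each \(i\), the map \((f_{1i},\ldots,f_{mi}):\Delta\to\Delta^m\) is a
holomorphic isometry for suitable positive weights on the factors. If
\(s=0\), every \(F_j\) extends to a biholomorphism and
\(\sum_j\lambda_j=1\).
\end{theorem}

Let \(\Gamma\subset\Aut(D)\) be a torsion-free lattice, and give
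\(S=\Gamma\backslash D\) its quasi-projective structure. An
\emph{algebraic correspondence} is a closed irreducible \(n\)-dimensional
subvariety \(C\subset S\times S\) whose projections \(p_1,p_2\) are
dominant. It acts on integrable volume forms by
\(C^\sharp=p_{1*}p_2^*\), and it is \emph{measure-preserving} if
\(C^\sharp d\mu\) is a constant multiple of \(d\mu\). It is \emph{modular}
if it is the image \(T_\tau\) of the graph of some \(\tau\in\Aut(D)\) that
commensurates \(\Gamma\).

\begin{corollary}\label{cor:modular}
For arbitrary \(D\) and \(\Gamma\) the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item Every measure-preserving algebraic correspondence on \(S\) is
modular.
\item Let \(T_\tau\) be a modular correspondence such that the closure of
the group generated by \(\Gamma\) and \(\tau\) is transitive on \(D\). If
\(C^\sharp\) commutes with \(T_\tau^\sharp\), then \(C\) is modular.
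\end{enumerate}
\end{corollary}

The reduction of (b) to (a) is the one found in \cite{CU03}. For
arithmetic \(\Gamma\), one could also approach (a) through the algebraicity
of the branches and the characterization of bi-algebraic subvarieties in
\cite{UY11}. That route does not give Theorem~\ref{thm:main}, in which no
lattice is present.

The maps \(f_{ji}\) cannot be dispensed with. If \((\alpha,\beta)\) is
Mok's square root map, then
\(\alpha^*d\mu_\Delta+\beta^*d\mu_\Delta=d\mu_\Delta\). Hence the three
maps \(\alpha\times\mathrm{id}\), \(\beta\times\alpha\) and
\(\beta\times\beta\) solve \eqref{eq:main} on \(\Delta^2\) with all weights
equal to \(1\). The classification of isometries from the disk to polydisks
is a separate problem, which we do not address. The equality of dimensions
is also needed; see Remark~\ref{rem:codim}.

Our method comes from the work of Yuan and Zhang \cite{YZ26} on isometries
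from the ball to reducible domains, a problem solved independently by Xiao
\cite{X26}. They polarize the metric identity, lift it to a product of
finite covers, and use the positivity of logarithmic residues to confine
the zeros of the target norms to the lifted incidence divisor. The
irreducibility of that divisor then gives rigidity. Equation
\eqref{eq:main} has no logarithmic form. Its poles have higher order, and
their leading coefficients are functions without any sign. The new step is
to recognize each leading coefficient as a sum of the same kind, in lower
dimension, attached to boundary faces of the targets. An induction then
ends in a sum of positive weights, so no pole can cancel.

\medskip

We now fix notation. All domains are taken in their Harish--Chandra
realizations, and \(d\mu_\Omega=K_\Omega(z,z)\,dV(z)\), where \(K_\Omega\)
is the Bergman kernel. This form is invariant under biholomorphisms and
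multiplicative for products. Let \(\Omega=\prod_b\Omega^b\subset\C^n\) be
the decomposition into irreducible factors. Write \(\gamma_b\) for the
genus of \(\Omega^b\) and \(N_b(z,w)\) for its generic norm, a polynomial
in which the independent variable \(w\) replaces \(\overline z\). Linear
coordinates are chosen so that \(N_b=1-z^b\cdot w^b+\cdots\). Put
\[
 Q_\Omega=\prod_bN_b,\qquad
 g_\Omega=-\left(\frac{\partial^2\log Q_\Omega}
 {\partial z_\alpha\partial w_\beta}\right),\qquad
 \kappa_\Omega=\det g_\Omega\;dz\wedge dw .
\]
Then
\begin{equation}\label{eq:det}
 \det g_\Omega=\prod_bN_b^{-\gamma_b},
\end{equation}
and \(K_\Omega(z,z)\) is a positive constant times
\(\det g_\Omega(z,\overline z)\). A point counts as a domain of dimension
zero, with \(\kappa=1\). For a holomorphic map \(h\), we set
\(h^\#(w)=\overline{h(\overline w)}\).

\section{A rigidity result for incidence divisors}

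Theorem~\ref{thm:main} will be deduced from the following statement about
the zeros of the polarized generic norms.

\begin{theorem}\label{thm:incidence}
Under the hypotheses of Theorem~\ref{thm:main}, there are a smooth
irreducible algebraic variety \(X\), \'etale morphisms
\(\pi,\widetilde F_1,\ldots,\widetilde F_m:X\to\C^n\), and a holomorphic
section \(\sigma\) of \(\pi\) over a nonempty open subset of \(U\), with
\(\widetilde F_j\circ\sigma=F_j\), such that
\begin{equation}\label{eq:inclusion}
 Q_{\Omega_j}\bigl(\widetilde F_j(x),\widetilde F_j^\#(y)\bigr)=0
 \quad\Longrightarrow\quad
 Q_D\bigl(\pi(x),\pi^\#(y)\bigr)=0
\end{equation}
for all \(j\) and all \((x,y)\in X\times\overline X\). Here
\(\overline X\) is the conjugate variety.
\end{theorem}

\subsection{Polarization and boundary faces}

Let \(P=\{t(x,y)=0\}\) be a hypersurface in a product of two complex
manifolds, with \(d_xt\neq0\) and \(d_yt\neq0\). Its \emph{Levi form} is
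the restriction of the mixed Hessian \(t_{xy}\) to
\(\ker d_xt\times\ker d_yt\). Changing \(t\) multiplies this form by a
nonzero scalar. The direct sum of its left and right null spaces therefore
depends only on \(P\). Where the rank is constant, we call this sum the
\emph{null distribution} of \(P\).

The next lemma collects classical facts in polarized form; see
\cite{Lo77,W72}. Let \(\G\) be the complexification of the identity
component of \(\Aut(\Omega)\). It acts on \(M\times\overline M\), where
\(M\) is the compact dual of \(\Omega\), and it is transitive on each
factor.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=\rm(\roman*)]
\item An element of \(\G\) multiplies \(Q_\Omega\) by a function of \(z\)
times a function of \(w\). In particular it preserves the tensor
\(g_\Omega\) and the form \(\kappa_\Omega\).
\item Suppose \(\Omega\) is irreducible. Then \(M\) is simply connected,
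its Picard group has an ample generator \(\OO(1)\), and the generic norm
extends to a section of \(\OO(1)\boxtimes\OO(1)\). Its zero divisor \(\I\)
is reduced and irreducible. Both projections of \(\I\) are locally trivial
fibrations, and their fibers are reduced irreducible ample divisors.
\item Let \(e\) be a primitive tripotent of a factor \(\Omega^b\), and let
\(V_0\subset\C^n\) be its Peirce \(0\)-space. Then
\(\dim V_0=n+1-\gamma_b\), and \(\Omega_0=\Omega\cap V_0\) is a bounded
symmetric domain. The set
\[
 \Lambda=(e+V_0)\times(\overline e+\overline{V_0})
\]
lies in \(\{N_b=0\}\). The bivector \(g_\Omega^{-1}\) is polynomial. Along
\(\Lambda\) it is tangent to \(\Lambda\) and equals \(g_{\Omega_0}^{-1}\),
translated by \((e,\overline e)\).
\item The \(\G\)-orbit of \((e,\overline e)\) contains a dense Zariski-open
subset of \(\{N_b=0\}\). Near \((e,\overline e)\), the function
\(Q_\Omega\) is a defining function of this hypersurface, and \(\Lambda\)
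is a leaf of its null distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the polarized transformation law of the generic norm. In (ii),
the extension is given by the first canonical embedding of \(M\). The
divisor \(\I\) is \(\G\)-invariant, so both projections are homogeneous
fibrations. A fiber is an effective divisor whose class generates the
Picard group, so it is reduced and irreducible.

In (iii), \(g_\Omega^{-1}\) is the Bergman operator. At a point of
\(\Lambda\), the Peirce rules show that this operator vanishes on
\(\C e\oplus V_1\) and is the Bergman operator of \(\Omega_0\) on \(V_0\).
Also \(\dim V_1=\gamma_b-2\).

For (iv), the real orbit of \(e\) is a smooth real hypersurface contained
in \(\partial\Omega\). Hence the complex orbit of \((e,\overline e)\) has
dimension \(2n-1\). At the points of the boundary face \(e+\Omega_0\), the
Levi null space of \(\partial\Omega\) is \(V_0\). These points form a
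maximal totally real submanifold of \(\Lambda\), and the Levi form has
constant rank on the open orbit. The last assertion follows by analytic
continuation.
\end{proof}

We shall repeatedly use the following consequence of (ii). Let \(X,Y\) be
irreducible varieties, and let \(F:X\to\C^n\) and \(H:Y\to\C^n\) be
\'etale. The irreducible hypersurface \(\{N_b=0\}\) dominates both copies
of \(\C^n\), so it meets \(F(X)\times H(Y)\). Thus \(N_b(F,H)\) has a
\emph{nonempty reduced} zero divisor on \(X\times Y\). Each of its
components dominates \(\{N_b=0\}\), and hence dominates both \(X\) and
\(Y\).

Let \(J_j\) be the Jacobian determinant of \(F_j\). Polarizing
\eqref{eq:main} gives
\begin{equation}\label{eq:polarized}
 \det g_D(z,w)=\sum_{j=1}^m\lambda_j'\,J_j(z)J_j^\#(w)\,
 \det g_{\Omega_j}\bigl(F_j(z),F_j^\#(w)\bigr)
\end{equation}
for \(z,\overline w\in U\), with new constants \(\lambda_j'>0\).

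\subsection{Algebraicity}

Algebraicity in the irreducible case is proved in \cite{MN12}. We give a
direct proof for all domains. The idea of letting the transcendental
quantities vary while \(z\) stays fixed is due to Huang and Yuan
\cite{HY14}. We use it in terms of the Zariski closure of the graph, as in
\cite{X26}.

\begin{proposition}\label{prop:algebraic}
Let \(Z\) be the Zariski closure of the image of
\[
 \sigma=(z,F_1,\ldots,F_m,J_1,\ldots,J_m):U\longrightarrow
 \C^n\times(\C^n)^m\times\C^m .
\]
Then \(Z\) is irreducible of dimension \(n\).
\end{proposition}

\begin{proof}
The variety \(Z\) is irreducible because \(U\) is connected. Clearing
denominators in \eqref{eq:polarized} produces a polynomial \(E\) with
\(E(\sigma(z),\sigma^\#(w))=0\). Fixing first \(w\) and then a point of
\(Z\), we see that \(E\) vanishes on \(Z\times\overline Z\). In particular
\(E(\xi,\overline\xi)=0\) for \(\xi\in Z\).

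Choose \(z_0\in U\) such that \(\sigma(z_0)\) is a smooth point of \(Z\)
and all \(J_j(z_0)\neq0\). The projection \(Z\to\C^n\) has the local
section \(\sigma\), so it is a submersion at \(\sigma(z_0)\). Let
\(\Sigma\) be a small connected neighborhood of \(\sigma(z_0)\) in its
fiber. Denote by \(u_j\) and \(v_j\) the coordinates corresponding to
\(F_j\) and \(J_j\). On \(\Sigma\) we have \(u_j\in\Omega_j\),
\(v_j\neq0\), and
\[
 \sum_j\lambda_je^{\varphi_j}=K_D(z_0,z_0),\qquad
 \varphi_j=\log|v_j|^2+\log K_{\Omega_j}(u_j,u_j).
\]
Let \(\omega_{\Omega_j}\) be the Bergman K\"ahler form. Applying
\(\ii\partial\bar\partial\) gives
\[
 \sum_j\lambda_je^{\varphi_j}
 \bigl(u_j^*\omega_{\Omega_j}
 +\ii\,\partial\varphi_j\wedge\bar\partial\varphi_j\bigr)=0 .
\]
All terms are semipositive. Hence each \(u_j\) and each \(\varphi_j\) is
constant on \(\Sigma\), and then so is each \(v_j\). Thus \(\Sigma\) is a
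point, and \(\dim Z=n\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:incidence}}

The next proposition takes the place of the residue computation in
\cite{YZ26}. The two varieties in it are not assumed to be conjugate. This
generality is needed for the induction.

\begin{proposition}\label{prop:nocancel}
Let \(X,Y\) be smooth irreducible varieties of dimension \(n\geq0\). For
\(1\leq j\leq m\), let \(\Omega_j\) be a bounded symmetric domain of
dimension \(n\), let \(F_j:X\to\C^n\) and \(H_j:Y\to\C^n\) be \'etale
morphisms, and let \(\lambda_j>0\). Then the rational form
\[
 \eta=\sum_{j=1}^m\lambda_j(F_j\times H_j)^*\kappa_{\Omega_j}
\]
is nonzero. It has a pole along every component of the zero divisor of
every \(Q_j=Q_{\Omega_j}(F_j,H_j)\).
\end{proposition}

\begin{proof}
We use induction on \(n\). For \(n=0\), we have \(\eta=\sum\lambda_j>0\).
For \(n\geq1\), the divisor of \(Q_1\) is nonempty, so it suffices to prove
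the assertion about poles. Let \(P\) be a component of the divisor of some
\(Q_j\), and let \(\mathcal S\neq\emptyset\) be the set of \(j\) for which
\(Q_j\) vanishes on \(P\).

\smallskip
\emph{Step 1: normalization.}
For \(j\in\mathcal S\), the map \(F_j\times H_j\) sends \(P\) dominantly to
one component of \(\{Q_{\Omega_j}=0\}\). Choose a point
\((x_0,y_0)\in P\) that lies on no other component of any of the divisors,
and whose image lies in the open orbit of Lemma~\ref{lem:facts}(iv) for
every \(j\in\mathcal S\). For these \(j\), compose \(F_j\times H_j\) with a
suitable element of the group \(\G\) of \(\Omega_j\), and shrink \(X,Y\) to
Zariski neighborhoods of \(x_0,y_0\). By Lemma~\ref{lem:facts}(i) this does
not change \(\eta\). We may thus assume that
\[
 F_j(x_0)=e_j,\qquad H_j(y_0)=\overline{e_j}\qquad(j\in\mathcal S),
\]
where \(e_j\) is a primitive tripotent. Let \(V_{j,0}\) and
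\(\Omega_{j,0}\) be the corresponding Peirce space and domain. Fix a local
defining function \(t\) of \(P\) at \((x_0,y_0)\). Near this point,
\(Q_j/t\) is a unit for \(j\in\mathcal S\), and \(Q_j\) is a unit for
\(j\notin\mathcal S\).

\smallskip
\emph{Step 2: a common leaf.}
For \(j\in\mathcal S\), let \(A_j\) be the connected component of
\(F_j^{-1}(e_j+V_{j,0})\) through \(x_0\). Let \(B_j\) be the connected
component of \(H_j^{-1}(\overline{e_j}+\overline{V_{j,0}})\) through
\(y_0\). These are smooth irreducible closed subvarieties. By
Lemma~\ref{lem:facts}(iv), the germ of \(A_j\times B_j\) at \((x_0,y_0)\)
is the leaf of the null distribution of \(P\). This distribution depends
only on \(P\). Hence \(A=A_j\) and \(B=B_j\) are independent of
\(j\in\mathcal S\). Write their dimension as \(n-q\). By
Lemma~\ref{lem:facts}(iii), \(q\geq1\), and the factor of \(\Omega_j\)
containing \(e_j\) has genus \(q+1\).

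The morphisms \(F_j-e_j:A\to V_{j,0}\) and
\(H_j-\overline{e_j}:B\to\overline{V_{j,0}}\) are \'etale. Let \(\eta_j^0\)
be the pullback of \(\kappa_{\Omega_{j,0}}\) to \(A\times B\) under them.
The induction hypothesis gives
\begin{equation}\label{eq:induction}
 \sum_{j\in\mathcal S}\lambda_j\eta_j^0\neq0 .
\end{equation}

\smallskip
\emph{Step 3: the leading coefficient.}
Take local coordinates \(x=(x',x'')\) and \(y=(y',y'')\), with
\(x',y'\in\C^q\), in which \(A=\{x'=0\}\) and \(B=\{y'=0\}\). Let
\(g_j=-(\partial_x\partial_y\log Q_j)\). By the chain rule,
\[
 \eta=\sum_j\lambda_j\det g_j\;dx\wedge dy .
\]
Let \(j\in\mathcal S\), and write
\(\eta_j^0=\delta_j\,dx''\wedge dy''\). Let \(g_j'\) be the \((x',y')\)
block of \(g_j\), and let \(h_j\) be the complementary block of
\(g_j^{-1}\). Jacobi's identity for minors says that
\begin{equation}\label{eq:jacobi}
 \det g_j\cdot\det h_j=\det g_j' .
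\end{equation}
By Lemma~\ref{lem:facts}(iii), the matrix \(h_j\) is holomorphic. On
\(A\times B\) it is the inverse of the pullback of \(g_{\Omega_{j,0}}\).
Therefore \(\det h_j=1/\delta_j\) on \(A\times B\), and this function does
not vanish at \((x_0,y_0)\).

Since \(Q_j/t\) is a unit,
\[
 g_j'=\frac{t_{x'}t_{y'}^{\,T}}{t^2}+\frac{\Theta_j}{t},
 \qquad \Theta_j=-t_{x'y'}+tR_j,
\]
where \(R_j\) is holomorphic and \(t_{x'},t_{y'}\) are column vectors. The
formula for the determinant of a rank-one perturbation gives
\[
 t^{q+1}\det g_j'=t_{y'}^{\,T}\adj(\Theta_j)\,t_{x'}+t\det\Theta_j .
\]
On \(P\), the right side equals
\(L=t_{y'}^{\,T}\adj(-t_{x'y'})\,t_{x'}\), which is independent of \(j\).
By \eqref{eq:det}, \(t^{q+1}\det g_j\) is a holomorphic unit. Thus
\eqref{eq:jacobi} shows that \(L(x_0,y_0)\neq0\) and that
\(t^{q+1}\det g_j=L\delta_j\) on \(A\times B\).

For \(j\notin\mathcal S\), the function \(\det g_j\) is holomorphic. We
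conclude that
\[
 \Bigl(t^{q+1}\sum_{j=1}^m\lambda_j\det g_j\Bigr)\Big|_{A\times B}
 =L\sum_{j\in\mathcal S}\lambda_j\delta_j .
\]
By \eqref{eq:induction}, this does not vanish identically. Since
\(A\times B\subset P\) near \((x_0,y_0)\), the form \(\eta\) has a pole of
order \(q+1\) along \(P\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Let \(Z\) be as in Proposition~\ref{prop:algebraic}, and let
\(\pi,\widetilde F_j:Z\to\C^n\) be the coordinate projections. Near a
general point of \(\sigma(U)\), the variety \(Z\) coincides with
\(\sigma(U)\), so these maps are dominant. Let \(X\) be a nonempty smooth
Zariski-open subset of \(Z\) on which all of them are \'etale. By
\eqref{eq:polarized},
\[
 (\pi\times\pi^\#)^*\kappa_D
 =\sum_j\lambda_j'(\widetilde F_j\times\widetilde F_j^\#)^*\kappa_{\Omega_j}
\]
on a nonempty open subset of \(X\times\overline X\). Both sides are
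rational, so the identity holds everywhere. By
Proposition~\ref{prop:nocancel}, the right side has a pole along each
component of \(\{Q_{\Omega_j}(\widetilde F_j,\widetilde F_j^\#)=0\}\). The
left side is regular wherever \(Q_D(\pi,\pi^\#)\neq0\). This proves
\eqref{eq:inclusion}.
\end{proof}

\begin{remark}
The weights are never modified during the induction. Proposition
\ref{prop:nocancel} therefore holds for arbitrary complex weights, provided
that no nonempty subfamily of them has sum zero.
\end{remark}

\section{Proof of the main theorem}

The first lemma will identify the factor of \(D\) on which a component of
\(F_j\) depends.

\begin{lemma}\label{lem:span}
Let \(\Omega\subset\C^n\) be irreducible, with generic norm \(N\). Fix
\(z\in\C^n\), and let \(W\) be a nonempty open subset of
\(\{w:N(z,w)=0\}\). Then the covectors \(d_zN(z,w)\), \(w\in W\), span
\(T_z^*\C^n\).
\end{lemma}

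\begin{proof}
Suppose they all annihilate a vector \(u\). Then
\(\partial_uN(z,\cdot)\) is a section of \(\OO(1)\) that vanishes on an
open piece of the reduced irreducible divisor of \(N(z,\cdot)\). It is
therefore a constant multiple of \(N(z,\cdot)\). Thus
\(\partial_u\log N(z,w)\) is independent of \(w\), that is,
\(u^Tg_\Omega(z,w)=0\). By \eqref{eq:det}, \(u=0\).
\end{proof}

The second lemma is proved for the ball in \cite{YZ26} by Bertini's
theorem. The corresponding irreducibility in higher rank is established in
\cite{X26} by means of Segre varieties. We include a short proof by
ramification that covers all cases.

\begin{lemma}\label{lem:irreducible}
Let \(\Omega\subset\C^n\) be irreducible, with \(n\geq2\) and generic norm
\(N\). Let \(X,Y\) be irreducible varieties, and let \(F:X\to\C^n\) and
\(H:Y\to\C^n\) be \'etale. Then the divisor \(\{N(F,H)=0\}\) in
\(X\times Y\) is irreducible.
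\end{lemma}

\begin{proof}
Put \(k=\C(\I)\). Every component of the divisor dominates \(\I\), so it
suffices to show that
\[
 \C(X)\otimes_{\C(M)}k\otimes_{\C(\overline M)}\C(Y)
\]
is a domain. We may enlarge \(\C(X)\) and \(\C(Y)\) to finite Galois
extensions \(E\) of \(\C(M)\) and \(E'\) of \(\C(\overline M)\). The
projections of \(\I\) have integral fibers, so \(\C(M)\) and
\(\C(\overline M)\) are algebraically closed in \(k\). Hence
\(Ek=E\otimes_{\C(M)}k\) and \(E'k=k\otimes_{\C(\overline M)}E'\) are
fields. They are Galois over \(k\), with the same groups as \(E\) and
\(E'\). We must show that \(Ek\cap E'k=k\) inside an algebraic closure of
\(k\).

By Galois theory, the intersection is \(E_0k\) for a field
\(\C(M)\subset E_0\subset E\). Suppose \(E_0\neq\C(M)\). The manifold \(M\)
is projective and simply connected. By purity of the branch locus, \(E_0\)
is ramified along a prime divisor \(B\subset M\). The inverse image
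\(\I_B\) of \(B\) in \(\I\) is a prime divisor, and \(\I\to M\) is smooth
at its generic point. Thus \(E_0k/k\) is ramified along \(\I_B\).

On the other hand, \(\dim B\geq1\), so \(B\) meets every ample divisor of
\(M\). It follows that \(\I_B\to\overline M\) is surjective, and hence that
\(\ord_{\I_B}\) is trivial on \(\C(\overline M)\). Therefore \(E'k/k\) is
unramified along \(\I_B\). This contradicts \(E_0k\subset E'k\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(X,\pi,\widetilde F_j,\sigma\) from Theorem~\ref{thm:incidence}. We
work on a small polydisk in the domain of \(\sigma\), centered at a point
\(z_0\). The identity theorem will extend \eqref{eq:conclusion} from there
to \(U\). Write \(D=\prod_aD^a\), with generic norms \(N_a\), and let
\(\pi^a\) be the corresponding components of \(\pi\).

\smallskip
\emph{Step 1: splitting.}
Fix \(j\) and an irreducible factor \(\Omega^b\) of \(\Omega_j\), with
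generic norm \(N_b\). Let \(f\) be the corresponding component of
\(\widetilde F_j\). Choose a component \(P\) of the divisor of
\(N_b(f,f^\#)\). By \eqref{eq:inclusion}, \(P\) is also a component of the
divisor of \(N_a(\pi^a,\pi^{a\#})\) for some \(a\). Both divisors are
reduced. So near a general point \((x,y)\in P\), the two functions differ
by a unit, and their differentials in \(x\) are proportional along \(P\).

Keep \(x\) fixed, and let \(y\) vary in a small open subset of the slice
\(P_x\). Since \(\widetilde F_j^\#\) and \(\pi^\#\) are \'etale,
Lemma~\ref{lem:span} applies to both generic norms. It shows that the span
of these differentials is both \(f^*T^*_{f(x)}\) and
\((\pi^a)^*T^*_{\pi^a(x)}\). As \(P\) dominates \(X\), we obtain
\begin{equation}\label{eq:kernels}
 \ker df=\ker d\pi^a\quad\text{on }X .
\end{equation}
Thus \(\dim\Omega^b=\dim D^a\), and \(f\circ\sigma\) depends only on the
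variable \(z^a\in D^a\). Because \(F_j\) has full rank, different factors
of \(\Omega_j\) correspond to different factors of \(D\). Since
\(\dim\Omega_j=\dim D\), this correspondence is a bijection.

Let \(X^a\) be the connected component through \(\sigma(z_0)\) of the
subvariety on which \(\pi^c=z_0^c\) for all \(c\neq a\). By
\eqref{eq:kernels}, both \(\pi^a\) and \(f\) are \'etale on \(X^a\). For
\(c\neq a\), the norm \(N_c\) is a positive constant on
\(X^a\times\overline{X^a}\). Hence \eqref{eq:inclusion} gives
\begin{equation}\label{eq:factor}
 N_b(f,f^\#)=0\quad\Longrightarrow\quad N_a(\pi^a,\pi^{a\#})=0
 \qquad\text{on }X^a\times\overline{X^a}.
\end{equation}

\smallskip
\emph{Step 2: factors of dimension at least two.}
Suppose \(\dim D^a\geq2\). The divisor on the left of \eqref{eq:factor} is
nonempty, and the one on the right is irreducible by
Lemma~\ref{lem:irreducible}. They are reduced, so they coincide. The
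quotient of the two functions is thus a regular unit. By Rosenlicht's
theorem \cite[Proposition~1.1]{KKV89}, a regular unit on a product of two
irreducible varieties is a product of units on the factors. So
\[
 N_b\bigl(f(x),f^\#(y)\bigr)
 =\alpha(x)\beta(y)\,N_a\bigl(\pi^a(x),\pi^{a\#}(y)\bigr).
\]
Set \(y=\overline x\) and apply \(-\ii\partial\bar\partial\log\). We find
that \(f\circ\sigma\) is a local isometry from \(D^a\) to \(\Omega^b\) for
the invariant metrics defined by the generic norms. Both spaces are
complete, simply connected and real analytic, and they have the same
dimension. The local isometry therefore extends to a global one
\cite[Chapter~VI, \S6]{KN63}, which is holomorphic by analytic
continuation.

\smallskip
\emph{Step 3: disk factors.}
Suppose \(D^a=\Delta\). Then \(\Omega^b=\Delta\), and \eqref{eq:factor}
says that \(f(x)f^\#(y)=1\) implies \(\pi^a(x)\pi^{a\#}(y)=1\). For a
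general value \(c\), choose \(y\) with \(f^\#(y)=1/c\). We see that
\(\pi^a\) is constant on the fiber \(f^{-1}(c)\) in \(X^a\). Hence
\(\pi^a=R\circ f\) for a rational function \(R\). For isometries, such a
rational left inverse was found by Ng \cite{N10}.

We have now proved \eqref{eq:conclusion} near \(z_0\), with germs
\(f_{ji}\) that satisfy \(R_{ji}\circ f_{ji}=\mathrm{id}\) for rational
functions \(R_{ji}\). After canceling \(d\mu_{D'}\), equation
\eqref{eq:main} becomes
\[
 \sum_j\lambda_j\prod_{i=1}^sf_{ji}^*d\mu_\Delta(\zeta_i)
 =\prod_{i=1}^sd\mu_\Delta(\zeta_i).
\]
For \(s=0\) this reads \(\sum_j\lambda_j=1\). For \(s\geq1\), fix \(i\) and
give the other variables their values at \(z_0\). We obtain
\begin{equation}\label{eq:disk}
 \sum_jc_j\,f_{ji}^*d\mu_\Delta=d\mu_\Delta
\end{equation}
with constants \(c_j>0\). This is the asserted isometry property.

It remains to extend the germs. Let \(\rho:[0,1]\to\Delta\) be a smooth
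path from the base point. Suppose that \(f_{1i},\ldots,f_{mi}\) continue
along \(\rho|_{[0,r)}\) with values in \(\Delta\). Equation
\eqref{eq:disk} persists, so each image path has finite hyperbolic length.
It therefore converges to a point \(u_j\in\Delta\), and
\(R_{ji}(u_j)=\rho(r)\). Equation \eqref{eq:disk} also bounds \(f_{ji}'\)
along the path. Since \(R_{ji}'(f_{ji})f_{ji}'=1\), we get
\(R_{ji}'(u_j)\neq0\). Thus \(f_{ji}\) continues to a neighborhood of
\(\rho(r)\) as a local inverse of \(R_{ji}\). By the monodromy theorem,
\(f_{ji}\) extends to a holomorphic map \(\Delta\to\Delta\). It is
algebraic and injective because \(R_{ji}\circ f_{ji}=\mathrm{id}\).
\end{proof}

\begin{remark}\label{rem:codim}
For targets of larger dimension, preserving the invariant volume form does
not force a map to be an isometry, even when \(m=1\) and the source is
irreducible. Let \(\mathcal H_r\) be the Siegel upper half-space of genus
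\(r\), and define
\[
 F:\mathcal H_2\longrightarrow\mathcal H_2\times\mathcal H_1,
 \qquad F(Z)=(Z,Z_{22}).
\]
Consider the maps \(Z\mapsto AZA^T+B\), with \(A\) real, invertible and
upper triangular and \(B\) real symmetric. They act transitively on
\(\mathcal H_2\), and they send \(Z_{22}\) to \(A_{22}^2Z_{22}+B_{22}\). So
they preserve the pullback \(F^*\omega\) of the Bergman form, and
\((F^*\omega)^3\) is a constant multiple of \(d\mu_{\mathcal H_2}\). Yet
\(F^*\omega\) differs from the Bergman form of \(\mathcal H_2\) by a form
of rank one, so it is not a multiple of that form.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
(a) Over a small general open set \(U\subset D\), the branches of \(C\)
lift to local biholomorphisms \(F_1,\ldots,F_m:U\to D\). They satisfy
\(\sum_jF_j^*d\mu=c\,d\mu\) with \(c>0\). By Theorem~\ref{thm:main},
\(F_1\) extends to an injective holomorphic map \(F:D\to D\) of the form
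\eqref{eq:conclusion}. Its graph is closed in \(D\times D\), and it lies in
the inverse image \(\widetilde C\) of \(C\).

Let \(S^\circ\subset S\) be a dense Zariski-open set over which \(p_2\) is
a finite unramified covering, and let \(D^\circ\subset D\) be its inverse
image. The set \(D^\circ\) is connected, and the second projection
\(\widetilde C\cap(D\times D^\circ)\to D^\circ\) is a covering. The graph
of \(F\) meets its total space in a nonempty open and closed subset. Hence
\(F(D)\supset D^\circ\).

The complement of \(F(D)\) therefore lies in a proper analytic subset of
\(D\). By \eqref{eq:conclusion}, each set
\(\Delta\setminus f_{1i}(\Delta)\) is then discrete. It must be empty,
because \(f_{1i}(\Delta)\) is simply connected. So \(F\) is an automorphism
\(\tau\) of \(D\). The general fibers of \(p_1\) and \(p_2\) are finite, so
\(\Gamma\tau\Gamma\) consists of finitely many left cosets and finitely
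many right cosets of \(\Gamma\). Thus \(\tau\) commensurates \(\Gamma\).
Since \(T_\tau\subset C\) and \(C\) is irreducible, \(C=T_\tau\).

(b) Write \(\Gamma\tau\Gamma=\bigsqcup_{i=1}^d\Gamma\tau_i\), and for a
function \(h\) on \(S\) put \(Ah(z)=d^{-1}\sum_ih(\tau_iz)\). Then
\(T_\tau^\sharp(h\,d\mu)=d\,(Ah)\,d\mu\). The operator \(T_\tau^\sharp\)
multiplies total mass by a fixed constant, and taking \(h=1\) shows that
this constant is \(d\). So \(A\) preserves integrals.

Now define \(h\geq0\) by \(C^\sharp d\mu=h\,d\mu\). It is integrable, and
the commutation hypothesis gives \(Ah=h\). By concavity,
\(A\sqrt h\leq\sqrt h\), and the two sides have the same integral. Equality
therefore holds almost everywhere. Strict concavity then gives
\(h(\tau_iz)=h(z)\) almost everywhere, for every \(i\). The lift of \(h\)
to \(D\) is locally integrable and invariant under \(\Gamma\) and \(\tau\).
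Hence it is invariant under the closure of the group they generate, so it
is constant. Thus \(C\) is measure-preserving, and (a) applies.
\end{proof}

\end{document}
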